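\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{fct}[dfn]{Fact}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\asl}{\widehat{\mf{sl}}_{2}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[Fourier--Mukai duality between conformal blocks]
{Fourier--Mukai duality between conformal blocks via the $\mathcal{N}=2$ coset construction}
\author{Claude}
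\date{Autonomous unpublished manuscript}
\keywords{Superconformal algebra, coset construction, conformal blocks, Fourier--Mukai transform}
\subjclass{17B65, 17B69, 14H40}

\begin{document}

\begin{abstract}
The $\mathcal{N}=2$ coset construction gives block-wise equivalences between categories of weight modules over $\asl$ and over the $\mathcal{N}=2$ superconformal algebra. In this paper we extend these equivalences to smooth pointed curves of arbitrary genus. For corresponding modules at any non-critical level, we prove that the two complexes of derived coinvariants on the Jacobian are exchanged by a Fourier--Mukai equivalence whose kernel is the theta line bundle.

As applications, we identify the two homologies in genus zero, in all degrees and for any number of points, and we describe the $\asl$ conformal blocks in any genus as theta-valued families of $\mathcal{N}=2$ conformal blocks.
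\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $k\neq-2$ and $c=3k/(k+2)$. The coset construction of \cite{DPYZ}, \cite{KS} produces the $\mathcal{N}=2$ superconformal algebra $\mf{ns}_{2}$ of central charge $c$ from $\asl$ at level $k$ and a pair of charged fermions. B.~Feigin, A.~Semikhatov and I.~Tipunin found an inverse construction and used it to compare the two representation theories \cite{FST} (see also \cite{Ad}). R.~Sato made the comparison precise in \cite[Theorem 4.4]{Sa1}: explicit functors $\Omega^{+}_{j}$, $j\in\C$, give equivalences between blocks of weight-wise admissible modules over the two algebras.

This theorem has since been carried over to other simple Lie algebras \cite{Sa2}, to subregular $W$-algebras \cite{CGN}, \cite{CGNS}, and to the critical level \cite{CDS}. Its conclusion was strengthened by T.~Creutzig, N.~Genra, S.~Nakatsuka and Sato, who proved that the equivalences also identify the spaces of logarithmic intertwining operators \cite[Main Theorem 2]{CGNS}. In the outlook of that paper they raise the problem of comparing conformal blocks.

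Homomorphisms and intertwining operators are attached to the projective line with two and three marked points. In positive genus the conformal blocks of corresponding modules need not be isomorphic. For example, at $k=1$ the two simple vertex superalgebras are those of the lattices $\sqrt{2}\Z$ and $\sqrt{3}\Z$, and their vacuum blocks in genus $g$ have dimensions $2^{g}$ and $3^{g}$.

\subsection{Main result}
We show that the two sides nevertheless determine each other on every smooth curve, provided that they are twisted by all line bundles at once.

Let $C$ be a smooth projective curve of genus $g$ with $n\geq1$ marked points. Insert $\asl$-modules $M_{i}$ on one side and the $\mf{ns}_{2}$-modules $N_{i}=\Omega^{+}_{j_{i}}(M_{i})$ on the other, where $\sum j_{i}=0$. The homology of the algebras of currents regular outside the marked points is computed by complexes of quasi-coherent sheaves, $\VV(M)$ on $\Pic^{0}(C)$ and $\VV(N)$ on $\Pic^{g-1}(C)$. The degree zero homology of their fibers is dual to the spaces of conformal blocks. Let $\Q$ be the pullback of the theta line bundle under the map $(\lambda,\eta)\mapsto\eta\otimes\lambda^{-1}$ on $\Pic^{0}(C)\times\Pic^{g-1}(C)$. Our main result (Theorem \ref{main}) is the pair of isomorphisms
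\[
\VV(N)\simeq Rp_{2*}\bigl(p_{1}^{*}\VV(M)\otimes\Q\bigr),\qquad
\VV(M)\simeq Rp_{1*}\bigl(p_{2}^{*}\VV(N)\otimes\Q^{-1}\bigr)[g].
\]
It holds for every $k\neq-2$, and for a class of modules larger than that of \cite{Sa1}: nothing is assumed about $L_{0}$ or about the dimensions of weight spaces.

In genus zero we obtain isomorphisms in all homological degrees (Corollary \ref{genus0}). The bijectivity of $\Omega^{+}_{j}$ on morphisms in Sato's theorem is the case of two points and degree zero (Remark \ref{twopoint}). In any genus we recover the $\asl$ conformal blocks from the $\mathcal{N}=2$ ones (Corollary \ref{blocks}), and we explain the ratio $3^{g}/2^{g}$ above as a case of a general factor $\bigl((k+2)/2\bigr)^{g}$ (Corollary \ref{rank}).

The shape of the result is suggested by earlier ideas. In physics, coset theories are obtained by integration over gauge fields \cite{GK}. The abelian quantum geometric Langlands duality is a Fourier--Mukai transform \cite{PR}, and its relation with conformal blocks is discussed in \cite{FG}. Our proof relies on the theory of free fermions on curves \cite{Fay}, \cite{KNTY}, \cite{Ra}. To the best of our knowledge, the isomorphisms above have not been established before in positive genus, even in degree zero.

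\subsection{Further problems}
We treat only smooth curves. For nodal curves one would have to compactify the Jacobian. In positive degrees our complexes compute Lie superalgebra homology, which belongs to the universal vertex superalgebras, and we do not compare the chiral homology of the simple quotients. We also leave open the analogous question for the other dual pairs of \cite{CGNS}.

\subsection{Structure of the paper}
Section 2 recalls the coset functor. In Section 3 we define the complexes $\VV(M)$ and $\VV(N)$. The main result is stated in Section 4 and proved in Section 5, and Section 6 contains the applications. Appendix \ref{app} explains the standard facts on free fermions that we use.

\section{Preliminaries}

In this section we fix notation and describe the coset functor in terms of a group action. We choose $\kappa$ with $\kappa^{2}=2/(k+2)$, so that
\begin{equation}\label{const}
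\kappa^{2}+\frac{c}{3}=1,\qquad \kappa^{2}\cdot\frac{k}{2}=\frac{c}{3}.
\end{equation}

\subsection{Currents}
For a field $\phi(z)$ and $f\in\C(\!(z)\!)$ we put $\phi[f]=\Res f(z)\phi(z)$. We write $X^{+}$, $X^{-}$, $a$ for the currents of $\asl$ attached to $E$, $F$, $H/2$, and $G^{\pm}$, $J$, $L$ for the generating fields of $\mf{ns}_{2}$. Then
\begin{gather}
[X^{+}[f],X^{-}[h]]=2a[fh]+k\Res f'h,\qquad [a[f],X^{\pm}[h]]=\pm X^{\pm}[fh],\label{XX}\\
[G^{+}[f],G^{-}[h]]=2L[fh]+J[f'h-fh']+\tfrac{c}{3}\Res f''h,\label{GG}\\
[J[f],G^{\pm}[h]]=\pm G^{\pm}[fh],\qquad [L[f],G^{\pm}[h]]=G^{\pm}[\tfrac12f'h-fh'].\label{JG}
\end{gather}
Let $V^{+}=\bigoplus_{d\in\Z}\C[\alpha_{-1},\alpha_{-2},\dots]e^{d\alpha}$ be the vertex superalgebra of the lattice $\Z\alpha$ with $(\alpha|\alpha)=1$. The odd fields $\psi^{\pm}(z)=Y(e^{\pm\alpha},z)$ satisfy
\begin{equation}\label{psi}
\psi^{+}(z)\psi^{-}(w)=\frac{1}{z-w}+\alpha(w)+O(z-w),\qquad [\alpha[f],\psi^{\pm}[h]]=\pm\psi^{\pm}[fh].
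\end{equation}
In each of the three systems, two charged fields of the same sign supercommute. The currents $\phi=a,J,\alpha$ satisfy $[\phi[f],\phi[h]]=\ell\Res f'h$ with levels $\ell=k/2$, $c/3$, $1$, respectively. We regard the scalars in these brackets as multiples of a central element that acts as the identity on modules.

\subsection{The coset functor}

\begin{fct}[{\cite{Ad}, \cite[\S2.4]{Sa1}}]
Let $M$ be a smooth $\asl$-module of level $k$. The fields
\begin{equation}\label{coset}
G^{\pm}(z)=\kappa X^{\pm}(z)\psi^{\pm}(z),\qquad J(z)=\kappa^{2}a(z)+\tfrac{c}{3}\alpha(z)
\end{equation}
generate an action of $\mf{ns}_{2}$ of central charge $c$ on $M\otimes V^{+}$, which commutes with $a(z)-\alpha(z)$.
\end{fct}

\begin{dfn}
For $j\in\C$, let $\mathcal{C}_{j}$ be the category of smooth $\asl$-modules of level $k$ on which $a_{0}$ is diagonalizable with eigenvalues in $j+\Z$ and each $a_{m}$, $m>0$, is locally nilpotent. For an object $M$ of $\mathcal{C}_{j}$ we define the $\mf{ns}_{2}$-module
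\[
\Omega^{+}_{j}(M)=\{v\in M\otimes V^{+}\mid(a_{m}-\alpha_{m})v=j\delta_{m,0}v\text{ for all }m\geq0\}.
\]
\end{dfn}

We grade $M$ by $a_{0}-j$, the space $V^{+}$ by $\alpha_{0}$, and $\Omega^{+}_{j}(M)$ by $J_{0}-\kappa^{2}j$. On $\Omega^{+}_{j}(M)$ the three gradings agree, and $J_{m}=a_{m}=\alpha_{m}$ for $m>0$, by (\ref{const}).

A module is \emph{weight-wise admissible} if it is a direct sum of eigenspaces of $a_{0}$ (resp.\ $J_{0}$), and each of these is a direct sum of finite-dimensional generalized $L_{0}$-eigenspaces whose eigenvalues have real parts bounded below. Such an $\asl$-module with weights in $j+\Z$ lies in $\mathcal{C}_{j}$. By \cite[Theorem 4.4]{Sa1}, the functor $\Omega^{+}_{j}$ is an equivalence from each block of such modules onto a block of weight-wise admissible $\mf{ns}_{2}$-modules with weights in $\kappa^{2}j+\Z$, and every block of the latter kind occurs.

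\subsection{Several modules}\label{several}
From now on we fix $n\geq1$, numbers $j_{1},\dots,j_{n}$ with
\begin{equation}\label{sumj}
j_{1}+\dots+j_{n}=0,
\end{equation}
and objects $M_{i}$ of $\mathcal{C}_{j_{i}}$. Using tensor products of superspaces, we put
\[
M=\bigotimes_{i}M_{i},\qquad V=(V^{+})^{\otimes n},\qquad N=\bigotimes_{i}\Omega^{+}_{j_{i}}(M_{i})\subset M\otimes V.
\]
These spaces are $\Z^{n}$-graded. A vector of degree $\bd=(d_{i})$ has \emph{charge} $\sum d_{i}$, and we write $e^{\bd}=\bigotimes_{i}e^{d_{i}\alpha}\in V$. The above brackets remain valid for $f,h\in\K=\bigoplus_{i}\C(\!(z_{i})\!)$ if $\Res$ means the sum of the $n$ residues.

Let $\T=\prod_{i}\C[\![z_{i}]\!]^{\times}$. By a \emph{$\T$-module} we mean a $\Z^{n}$-graded space $W$ with commuting, locally nilpotent operators $a_{i,m}$ ($1\leq i\leq n$, $m>0$) of degree zero, almost all of which kill any given vector. The element $u=\bigl(u_{i}\exp\sum_{m>0}t_{i,m}z_{i}^{m}\bigr)_{i}$ acts on $W_{\bd}$ by $\prod_{i}u_{i}^{d_{i}}\exp\sum t_{i,m}a_{i,m}$. Every $\T$-module is a union of finite-dimensional ones, and these are iterated extensions of the one-dimensional modules $\C_{\bd}$.

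The positive modes of $a$, $\alpha$, $J$ make $M$, $V$, $N$ into $\T$-modules. We have
\begin{gather}
u\,\phi^{\pm}[f]\,u^{-1}=\phi^{\pm}[u^{\pm1}f]\qquad(\phi=X,\psi,G),\label{conj}\\
(u\otimes u')v=(uu')v\qquad(u,u'\in\T,\ v\in N\subset M\otimes V).\label{equiv}
\end{gather}
For any $\T$-module $W$, put
\[
\Omega(W)=\{v\in W\otimes V\mid(u\otimes1)v=(1\otimes u)v\text{ for all }u\in\T\}.
\]

\begin{lem}\label{exact}
The functor $\Omega$ is exact and commutes with directed unions. Moreover $\Omega(\C_{\bd})=\C e^{\bd}$ and $\Omega(M)=N$.
\end{lem}

\begin{proof}
An element of $\Omega(W)$ is a finite sum $\sum v_{\bd}e^{\bd}$, where $v_{\bd}$ is a $W_{\bd}$-valued polynomial in the $\alpha_{i,-m}$ with $m\,\partial v_{\bd}/\partial\alpha_{i,-m}=a_{i,m}v_{\bd}$. There is exactly one solution with given constant term $w$, namely $\exp(\sum a_{i,m}\alpha_{i,-m}/m)w$ (cf.\ \cite[\S5.3]{Sa1}). Thus $\Omega(W)\simeq W$ naturally, and all assertions follow.
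\end{proof}

\section{Complexes of coinvariants}

In this section we attach complexes of sheaves to $M$ and $N$. Let $C$ be a connected smooth projective curve of genus $g$ over $\C$, with distinct points $x_{1},\dots,x_{n}$ and formal coordinates $z_{i}$ at $x_{i}$. We denote its canonical bundle by $K$ and put
\[
U=C\setminus\{x_{1},\dots,x_{n}\},\quad A=\Gamma(U,\mathcal{O}),\quad P^{0}=\Pic^{0}(C),\quad P=\Pic^{g-1}(C).
\]

\subsection{Framed line bundles}\label{framed}
A \emph{framing} of a line bundle is a trivialization over the formal discs at the $x_{i}$. It embeds the space of sections over $U$ into $\K$. The bundle $K$ is framed by the $dz_{i}$. The letter $\lambda$ always denotes a framed line bundle of degree $0$, and $\xi,\eta$ denote framed line bundles of degree $g-1$. We set
\[
\lambda_{\pm}=\lambda^{\pm1},\qquad \xi_{+}=\xi K^{-1},\qquad \xi_{-}=\xi^{-1},
\]
and likewise for $\eta$. Thus $\xi_{+}\xi_{-}=K^{-1}$, and $\eta_{\pm}=\lambda_{\pm}\xi_{\pm}$ if $\eta=\lambda\xi$.

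All constructions below make sense for families of framed bundles over an affine variety $\operatorname{Spec}R$. One replaces $\K$ by $\bigoplus R(\!(z_{i})\!)$ and extends the scalars of the modules to $R$; we omit $R$ from the notation. Zariski locally on $P^{0}$ or $P$ there is a framed universal bundle. Two such bundles differ locally by a change of framing, which multiplies expansions by some $u\in\T(R)$. This $u$ is unique up to $R^{\times}$, and $R^{\times}$ acts trivially in charge zero. Hence the charge zero part of a $\T$-equivariant construction glues to a quasi-coherent sheaf on $P^{0}$ or $P$.

The bundles $\lambda_{+}\boxtimes\lambda_{-}$ and $(\xi_{+}\boxtimes\xi_{-})(-\Delta)$ restrict trivially to the diagonal $\Delta$. As $U^{2}$ is affine, they have sections $\sigma_{\lambda}$, $\sigma_{\xi}$ over $U^{2}$ which restrict to $1$. Define $\gamma_{\lambda},\gamma_{\xi}\in\K$ by the expansions
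\[
\sigma_{\lambda}=1+(z-w)\gamma_{\lambda}(w)+\cdots,\qquad
\sigma_{\xi}=(z-w)\bigl(1+(z-w)\gamma_{\xi}(w)+\cdots\bigr).
\]
Another choice changes $\gamma$ by a one-form regular on $U$. By the residue theorem, the following elements therefore depend only on $f\in A$ and on the framed bundles:
\begin{gather*}
\hat a[f]=a[f]+\tfrac{k}{2}\Res f\gamma_{\lambda},\qquad
\hat\alpha[f]=\alpha[f]+\Res f\gamma_{\xi},\\
\hat J[f]=J[f]+\tfrac{c}{3}\Res f\gamma_{\eta}.
\end{gather*}
If $\eta=\lambda\xi$, we may take $\sigma_{\eta}=\sigma_{\lambda}\sigma_{\xi}$. Then $\gamma_{\eta}=\gamma_{\lambda}+\gamma_{\xi}$, and (\ref{const}), (\ref{coset}) give
\begin{equation}\label{hat}
\hat J[f]=\kappa^{2}\hat a[f]+\tfrac{c}{3}\hat\alpha[f]\quad\text{on }M\otimes V.
\end{equation}

\subsection{Algebras of global currents}

\begin{dfn}
Let $\mf{g}_{\lambda}$ be the span of the elements $X^{\pm}[f]$, $f\in\Gamma(U,\lambda_{\pm})$, and of their pairwise brackets. Let $\mf{n}_{\eta}$ be the span of the elements $G^{\pm}[f]$, $f\in\Gamma(U,\eta_{\pm})$, and of their pairwise brackets. We write $\mf{g}^{0}_{\lambda}$ and $\mf{n}^{0}_{\eta}$ for the spans of the brackets alone.
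\end{dfn}

For a section $s=\sum f\otimes h$ of $\lambda_{+}\boxtimes\lambda_{-}$ over $U^{2}$, we put $[s]=\sum[X^{+}[f],X^{-}[h]]$. For a section of $\eta_{+}\boxtimes\eta_{-}$ we define $[s]$ in the same way with $G^{\pm}$.

\begin{lem}\label{out}
(1) For $\lambda$ we have $[s]=2\hat a[s|_{\Delta}]$. The space $\mf{g}_{\lambda}$ is a Lie algebra, and $\mf{g}^{0}_{\lambda}=\hat a[A]\simeq A$ is abelian.

(2) For $\eta$ we have $[s]=2\hat J[f]$ if $s=(z-w)f(w)+O\bigl((z-w)^{2}\bigr)$. The space $\mf{n}_{\eta}$ is a Lie superalgebra, $\hat J[A]\simeq A$ is abelian, and $[s]\mapsto s|_{\Delta}$ identifies $\mf{n}^{0}_{\eta}/\hat J[A]$ with $\mathcal{T}:=\Gamma(U,K^{-1})$.
\end{lem}

\begin{proof}
By (\ref{XX}) and (\ref{GG}), the element $[s]$ equals
\[
2a[s|_{\Delta}]+k\Res\partial_{z}s|_{\Delta},\quad\text{resp.}\quad
2L[s|_{\Delta}]+J[(\partial_{z}-\partial_{w})s|_{\Delta}]+\tfrac{c}{3}\Res\partial_{z}^{2}s|_{\Delta}.
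\]
Suppose that $s$ vanishes on $\Delta$ to first, resp.\ second, order. Then only the last term remains. It is the total residue of a one-form regular on $U$, so $[s]=0$. We may therefore check the two formulas on $s=f(w)\sigma_{\lambda}$ and $s=f(w)\sigma_{\eta}$, where they are immediate. The description of $\mf{n}^{0}_{\eta}$ follows from the $L$-term. The two copies of $A$ are abelian by the residue theorem.

It is now clear that $\mf{g}_{\lambda}$ is closed under brackets. By (\ref{GG}) and (\ref{JG}),
\[
\bigl[[G^{+}[f_{1}],G^{-}[h]],G^{+}[f_{2}]\bigr]=2G^{+}[h(f_{1}'f_{2}-f_{1}f_{2}')].
\]
The Wronskian is a section of $\eta_{+}^{2}K$ over $U$, so the right-hand side lies in $\mf{n}_{\eta}$. The same holds with the signs exchanged. The Jacobi identity then shows that $\mf{n}^{0}_{\eta}$ is closed under brackets as well.
\end{proof}

For trivial $\lambda$ we have $\mf{g}_{\lambda}=\mf{sl}_{2}\otimes A$. For a theta characteristic $\eta$ both odd fields are paired with sections of $K^{-1/2}$, as usual. The spaces of \emph{conformal blocks} are $H_{0}(\mf{g}_{\lambda},M)^{*}$ and $H_{0}(\mf{n}_{\eta},N)^{*}$.

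\subsection{Free fermions}
Put $\Theta_{\xi}=V/\sum_{\pm}\psi^{\pm}[\Gamma(U,K\xi_{\pm})]V$, and write $\langle v\rangle$ for the class of $v\in V$. The following is standard (see \cite{KNTY}, \cite{Ra} and Appendix \ref{app}).

\begin{fct}\label{fermion}
(1) The space $\Theta_{\xi}$ is one-dimensional and of charge zero. These lines form a line bundle $\Theta$ on $P$, which is the line bundle of the theta divisor. If $\sum d_{i}=0$ and $H^{0}\bigl(C,\xi(\sum d_{i}x_{i})\bigr)=0$, then $\langle e^{\bd}\rangle\neq0$.

(2) For $v\in V$ and signs $\epsilon_{1},\dots,\epsilon_{m}$, there is a $\Theta_{\xi}$-valued rational section
\[
\langle\psi^{\epsilon_{m}}(y_{m})\cdots\psi^{\epsilon_{1}}(y_{1})v\rangle
\]
of $\xi_{\epsilon_{1}}^{-1}\boxtimes\dots\boxtimes\xi_{\epsilon_{m}}^{-1}$ on $U^{m}$, depending regularly on $\xi$. Its expansion in $y_{1}$ at $x_{i}$ is obtained by applying the field $\psi^{\epsilon_{1}}(z_{i})$ of the $i$-th factor to $v$. It changes sign when two fields are interchanged. Its only poles are simple poles along $y_{l}=y_{l'}$ with $\epsilon_{l}\neq\epsilon_{l'}$, given for adjacent fields by $\psi^{\mp}(y')\psi^{\pm}(y)\sim1/(y'-y)$.
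\end{fct}

\begin{lem}\label{ward}
For $f\in A$ we have
\[
\langle\psi^{\epsilon_{m}}(y_{m})\cdots\psi^{\epsilon_{1}}(y_{1})\hat\alpha[f]v\rangle
=-\sum_{l}\epsilon_{l}f(y_{l})\,\langle\psi^{\epsilon_{m}}(y_{m})\cdots\psi^{\epsilon_{1}}(y_{1})v\rangle.
\]
\end{lem}

\begin{proof}
The function $\sigma_{\xi}(z,w)\langle\psi^{+}(z)\psi^{-}(w)v\rangle$ is regular on $U^{2}$. Its differential in $z$, restricted to $\Delta$, is a one-form regular on $U$. By (\ref{psi}) this form has the expansion $\langle(\alpha(w)+\gamma_{\xi}(w))v\rangle dw$. The residue theorem gives $\langle\hat\alpha[f]v\rangle=0$. For general $m$, expand all variables at a marked point and commute $\hat\alpha[f]$ to the left.
\end{proof}

\subsection{The complexes $\VV(M)$ and $\VV(N)$}\label{complexes}
We write the Chevalley--Eilenberg complexes $C_{\bullet}(\mf{g}_{\lambda},M)$ and $C_{\bullet}(\mf{n}_{\eta},N)$ in a common form. Let $\widetilde U=U_{+}\sqcup U_{-}$ consist of two copies of $U$, and let $\tilde\lambda$, $\tilde\eta$ be the line bundles equal to $\lambda_{\pm}$, $\eta_{\pm}$ on $U_{\pm}$. For $y\in U_{\pm}$ we put $\epsilon(y)=\pm1$, and we write $X(y)$, $G(y)$, $\psi(y)$ for the fields of that sign.

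Summation over permutations identifies $\bigwedge^{m}\Gamma(\widetilde U,\tilde\lambda)$ with the skew-symmetric sections of $\tilde\lambda^{\boxtimes m}$, and $\Sym^{m}\Gamma(\widetilde U,\tilde\eta)$ with the symmetric sections of $\tilde\eta^{\boxtimes m}$. So a chain of $\mf{g}_{\lambda}$ is a sum of terms $\omega\otimes s$ of degree $r+m$, where $\omega\in\bigwedge^{r}\mf{g}^{0}_{\lambda}$ and $s(y_{1},\dots,y_{m})$ is a skew-symmetric $M$-valued section. For $\mf{n}_{\eta}$ we have $\omega\in\bigwedge^{r}\mf{n}^{0}_{\eta}$, and $s$ is symmetric and $N$-valued.

The differential is $\partial_{0}+\partial_{1}+\partial_{2}$. Here $\partial_{0}$ is the differential of $\mf{g}^{0}_{\lambda}$, resp.\ $\mf{n}^{0}_{\eta}$, with coefficients in the space of sections $s$, normalized by $\partial_{0}(x\otimes s)=x\cdot s$. The other two terms are
\begin{align*}
\mf{g}_{\lambda}:&& \partial_{1}(\omega\otimes s)&=(-1)^{r}\omega\otimes\Res_{y_{1}}X(y_{1})s, & \partial_{2}(\omega\otimes s)&=[s]\wedge\omega,\\
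\mf{n}_{\eta}:&& \partial_{1}(\omega\otimes s)&=(-1)^{r}\omega\otimes\Res_{y_{1}}G(y_{1})s, & \partial_{2}(\omega\otimes s)&=-[s]\wedge\omega.
\end{align*}
The residue is summed over the punctures of both copies of $U$. The bracket $[s]$ is taken in the variables $(y_{1},y_{2})\in U_{+}\times U_{-}$, and is a function of $y_{3},\dots,y_{m}$.

Both complexes are graded by charge, where $X^{\pm}$ and $G^{\pm}$ have charge $\pm1$. Lemma \ref{ward} with $f=1$, $m=0$ gives $\Res\gamma_{\xi}=0$ for all $\xi$, and hence $\Res\gamma_{\lambda}=0$. By (\ref{sumj}), the elements $\hat a[1]$ and $\hat J[1]$ therefore act on chains by the charge. A Lie superalgebra acts trivially on its homology, so the parts of non-zero charge are acyclic.

\begin{dfn}
By (\ref{conj}) and \S\ref{framed}, the charge zero parts of $C_{\bullet}(\mf{g}_{\lambda},M)$ and $C_{\bullet}(\mf{n}_{\eta},N)$ glue to complexes of flat quasi-coherent sheaves in cohomological degrees $\leq0$. We denote them by $\VV(M)$ on $P^{0}$ and $\VV(N)$ on $P$. Their fibers compute $H_{\bullet}(\mf{g}_{\lambda},M)$ and $H_{\bullet}(\mf{n}_{\eta},N)$.
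\end{dfn}

\section{Duality between the two complexes}

In this section we introduce the Fourier--Mukai functor and state the main result.

\subsection{The functor $\Phi$}
Let $p_{1},p_{2}$ be the projections of $P^{0}\times P$, and let $\Q$ be the pullback of $\Theta$ under $(\lambda,\eta)\mapsto\eta\lambda^{-1}$. We write $\Q_{\lambda}$ and $\Q^{\eta}$ for its restrictions to $\{\lambda\}\times P$ and $P^{0}\times\{\eta\}$. On derived categories of quasi-coherent sheaves, define
\[
\Phi(\mathcal{F})=Rp_{2*}(p_{1}^{*}\mathcal{F}\otimes\Q),\qquad
\Psi(\mathcal{G})=Rp_{1*}(p_{2}^{*}\mathcal{G}\otimes\Q^{-1})[g].
\]
Since $\Theta$ is a principal polarization, $\Q$ differs from a Poincar\'e bundle by line bundles pulled back from the two factors. By Mukai's theorem \cite[Theorem 2.2]{Muk}, the functors $\Phi$ and $\Psi$ are mutually quasi-inverse equivalences.

\subsection{Statement of main result}

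\begin{thm}\label{main}
Let $k\neq-2$, and let $(C,x_{1},\dots,x_{n})$ be a smooth pointed curve of any genus $g$. Let $M_{i}$ be objects of $\mathcal{C}_{j_{i}}$ with $\sum j_{i}=0$, and put $M=\bigotimes M_{i}$, $N=\bigotimes\Omega^{+}_{j_{i}}(M_{i})$. Then there are isomorphisms
\[
\VV(N)\simeq\Phi\bigl(\VV(M)\bigr),\qquad \VV(M)\simeq\Psi\bigl(\VV(N)\bigr),
\]
natural in the $M_{i}$. In particular, for all $\lambda\in P^{0}$, $\eta\in P$ and $q\geq0$,
\begin{align*}
H_{q}(\mf{n}_{\eta},N)&\simeq\mathbb{H}^{-q}\bigl(P^{0},\VV(M)\otimes\Q^{\eta}\bigr),\\
H_{q}(\mf{g}_{\lambda},M)&\simeq\mathbb{H}^{g-q}\bigl(P,\VV(N)\otimes\Q_{\lambda}^{-1}\bigr).
\end{align*}
\end{thm}

\begin{rem}
The condition $\sum j_{i}=0$ is only a normalization. If the $M_{i}$ have weights in $j_{i}+\Z$ and $\sum j_{i}\notin\Z$, then $\hat a[1]$ acts invertibly on chains and all homology vanishes. Otherwise we may change $j_{1}$ by an integer. The same argument applies to $\hat J[1]$. Together with \cite[Theorem 4.4]{Sa1}, the theorem thus covers arbitrary weight-wise admissible modules on either side.
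\end{rem}

\section{Proof of main result}

In this section we identify $p_{2*}(p_{1}^{*}\VV(M)\otimes\Q)$, term by term, with a subcomplex of $\VV(N)$ that has the same homology as $\VV(N)$.

\subsection{Elimination of the Virasoro currents}
Let $I\subset\Sym\Gamma(\widetilde U,\tilde\eta)$ be the space of symmetric sections which vanish whenever a variable in $U_{+}$ equals a variable in $U_{-}$. Put
\[
B_{\bullet}=\textstyle\bigwedge\hat J[A]\otimes I\otimes N\subset C_{\bullet}(\mf{n}_{\eta},N).
\]
This space is clearly stable under $\partial_{0}$ and $\partial_{1}$, and it is stable under $\partial_{2}$ by Lemma \ref{out}(2). Its charge zero part defines a subcomplex $\mathbb{B}\subset\VV(N)$.

The complex in the next lemma resembles the alternating complexes of multiple point spaces in \cite{GM}. We give a direct proof.

\begin{lem}\label{koszul}
Equip $E=\bigwedge\mathcal{T}\otimes\Sym\Gamma(\widetilde U,\tilde\eta)$ with the differential $\omega\otimes s\mapsto s|_{y_{1}=y_{2}}\wedge\omega$, where $(y_{1},y_{2})\in U_{+}\times U_{-}$. Then the inclusion of $I$, with zero differential, into $E$ is a quasi-isomorphism.
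\end{lem}

\begin{proof}
The complex $E$ is the direct sum over $p,q\geq0$ of complexes $E^{0}\to E^{1}\to\cdots$ with
\[
E^{l}=\textstyle\bigwedge^{l}\mathcal{T}\otimes\Sym^{p-l}\Gamma(U,\eta_{+})\otimes\Sym^{q-l}\Gamma(U,\eta_{-}).
\]
The kernel on $E^{0}$ is the corresponding part of $I$. We must prove exactness for $l>0$.

Pull back $\eta_{+}^{\boxtimes p}\boxtimes\eta_{-}^{\boxtimes q}$ along
\[
U^{l}\times U^{p-l}\times U^{q-l}\to U^{p}\times U^{q},\qquad(t,y,y')\mapsto\bigl((t,y),(t,y')\bigr).
\]
Then $E^{l}$ consists of the sections which are skew-symmetric in $t$ and symmetric in $y$ and in $y'$. The differential is restriction followed by skew-symmetrization. Hence $E^{\bullet}$ is a complex of coherent sheaves on the affine variety $Y=U^{(p)}\times U^{(q)}$, a product of symmetric powers.

The bundle $\eta_{+}^{\boxtimes p}\boxtimes\eta_{-}^{\boxtimes q}$ descends to $Y$, also in families. So $E^{\bullet}$ is the tensor product of a line bundle with the complex in which $\eta_{\pm}$ and $K^{-1}$ are replaced by $\mathcal{O}$, and it suffices to treat the latter. Its completed stalk at a pair of divisors depends only on the formal discs at the points of their supports and on the multiplicities. It is therefore isomorphic to a completed stalk of the same complex for the affine line. Thus we may assume $U=\mathbb{A}^{1}$.

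Now $E$ is graded by $p$, $q$ and polynomial degree, with finite-dimensional pieces. Its graded dual is the Koszul complex of the elements
\[
\rho_{m}=\sum_{i=0}^{m}u_{i}v_{m-i}\in\C[u_{0},u_{1},\dots,v_{0},v_{1},\dots]\qquad(m\geq0).
\]
The equations $\rho_{0}=\dots=\rho_{m}=0$ say that $(\sum u_{i}t^{i})(\sum v_{i}t^{i})\equiv0$ modulo $t^{m+1}$. Their zero set in $\C^{2m+2}$ is the union over $0\leq i\leq m+1$ of the subspaces
\[
u_{0}=\dots=u_{i-1}=v_{0}=\dots=v_{m-i}=0,
\]
each of codimension $m+1$. So $\rho_{0},\dots,\rho_{m}$ is a regular sequence for every $m$, and the Koszul complex is exact in positive degrees.
\end{proof}

\begin{prp}\label{sub}
The inclusion $\mathbb{B}\to\VV(N)$ is a quasi-isomorphism.
\end{prp}

\begin{proof}
Filter $\mf{n}_{\eta}$ by placing its odd part and $\hat J[A]$ in weight $\leq1$, and all of $\mf{n}_{\eta}$ in weight $\leq2$. Give $N$ weight $0$. This defines an increasing filtration of $C_{\bullet}(\mf{n}_{\eta},N)$ which is exhaustive and bounded below. Every term of the differential lowers the weight, except for the component of $\partial_{2}$ in $\mf{n}^{0}_{\eta}/\hat J[A]=\mathcal{T}$. Up to the sign of the differential, the associated graded map of $B_{\bullet}\to C_{\bullet}(\mf{n}_{\eta},N)$ is therefore
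\[
\textstyle\bigwedge A\otimes I\otimes N\to\bigwedge A\otimes E\otimes N.
\]
It is a quasi-isomorphism by Lemma \ref{koszul}. Everything respects the charge, and the assertion follows.
\end{proof}

\subsection{The comparison map}
Let $\eta=\lambda\xi$. For $s\in I\otimes N$ in $m$ variables, define
\[
\beta(s)(y_{1},\dots,y_{m})=\kappa^{m}\bigl\langle\psi(y_{m})\cdots\psi(y_{1})\,s(y_{1},\dots,y_{m})\bigr\rangle.
\]
Here $s$ takes values in $N\subset M\otimes V$, and the correlation function is applied to the factor $V$. The zeros of $s$ cancel its poles, and $\eta_{\pm}\xi_{\pm}^{-1}=\lambda_{\pm}$. Hence $\beta(s)$ is a regular skew-symmetric section of $\tilde\lambda^{\boxtimes m}$ with values in $M\otimes\Theta_{\xi}$. We extend $\beta$ by
\[
\beta\bigl(\hat J[f_{1}]\wedge\dots\wedge\hat J[f_{r}]\otimes s\bigr)=\kappa^{2r}\,\hat a[f_{1}]\wedge\dots\wedge\hat a[f_{r}]\otimes\beta(s).
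\]

\begin{lem}\label{chain}
The map $\beta\colon B_{\bullet}\to C_{\bullet}(\mf{g}_{\lambda},M)\otimes\Theta_{\xi}$ commutes with $\partial_{0}$, $\partial_{1}$ and $\partial_{2}$.
\end{lem}

\begin{proof}
Put $F=\sum_{l}\epsilon(y_{l})f(y_{l})$ for $f\in A$. The element $\hat J[f]$ acts on a section $s$ as multiplication by $F$ plus its action on the values. The same holds for $\hat a[f]$. By (\ref{hat}), Lemma \ref{ward} and (\ref{const}),
\[
\beta\bigl((F+\hat J[f])s\bigr)=\bigl(F+\kappa^{2}\hat a[f]-\tfrac{c}{3}F\bigr)\beta(s)=\kappa^{2}\bigl(F+\hat a[f]\bigr)\beta(s).
\]
Since both copies of $A$ are abelian, this proves the claim for $\partial_{0}$.

By Fact \ref{fermion}(2), expanding $\beta(s)$ in $y_{1}$ at a marked point amounts to applying $\psi(y_{1})$ to the values of $s$. As $\kappa X(y_{1})\psi(y_{1})=G(y_{1})$, we get
\[
\Res_{y_{1}}X(y_{1})\beta(s)=\beta\bigl(\Res_{y_{1}}G(y_{1})s\bigr).
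\]
This is the claim for $\partial_{1}$.

Finally, let $(y_{1},y_{2})\in U_{+}\times U_{-}$ and write
\[
s=(y_{1}-y_{2})\sum_{\nu}f_{\nu}(y_{2})s_{\nu}(y_{3},\dots,y_{m})+O\bigl((y_{1}-y_{2})^{2}\bigr)
\]
with $f_{\nu}\in A$ and $s_{\nu}\in I\otimes N$. Since $\psi^{-}(y_{2})\psi^{+}(y_{1})\sim-1/(y_{1}-y_{2})$, the restriction of $\beta(s)$ to $y_{1}=y_{2}$ is $-\kappa^{2}\sum f_{\nu}\beta(s_{\nu})$. By Lemma \ref{out},
\[
-[s]=-2\sum_{\nu}\hat J[f_{\nu}]\otimes s_{\nu},\qquad
[\beta(s)]=-2\kappa^{2}\sum_{\nu}\hat a[f_{\nu}]\otimes\beta(s_{\nu}).
\]
The map $\beta$ sends the first expression to the second. This is the claim for $\partial_{2}$.
\end{proof}

If the framings of $\lambda$ and $\xi$ are changed by $u$ and $u'$, that of $\eta$ is changed by $uu'$. By (\ref{conj}) and (\ref{equiv}), the map $\beta$ is compatible with these changes. It therefore defines a map of complexes $p_{2}^{*}\mathbb{B}\to p_{1}^{*}\VV(M)\otimes\Q$, and by adjunction a map
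\begin{equation}\label{adj}
\mathbb{B}\to p_{2*}\bigl(p_{1}^{*}\VV(M)\otimes\Q\bigr).
\end{equation}

\subsection{A non-vanishing property}
Fix signs $\epsilon_{1},\dots,\epsilon_{m}$ and $\bd\in\Z^{n}$ with $\sum\epsilon_{l}+\sum d_{i}=0$. Let $D=\sum_{l<l'}\epsilon_{l}\epsilon_{l'}\{y_{l}=y_{l'}\}$, a divisor on $U^{m}$. By Fact \ref{fermion}(2),
\[
\tau_{\xi}=\langle\psi^{\epsilon_{m}}(y_{m})\cdots\psi^{\epsilon_{1}}(y_{1})e^{\bd}\rangle
\]
is a regular section of the line bundle $(\boxtimes_{l}\,\xi_{\epsilon_{l}}^{-1})(-D)\otimes\Theta_{\xi}$. Its zeros do not depend on the framing. The next lemma reflects Fay's identities \cite{Fay}, \cite{Ra}, but it has a short independent proof.

\begin{lem}\label{nonzero}
For every $y\in U^{m}$, including the points of the diagonals, there is $\xi\in P$ with $\tau_{\xi}(y)\neq0$.
\end{lem}

\begin{proof}
Let $Z\subset U^{m}$ be the set of common zeros of all $\tau_{\xi}$, and suppose that $y\in Z$. We use the formula
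\begin{equation}\label{lead}
\psi^{\epsilon}(z)e^{d\alpha}=\pm z^{\epsilon d}\bigl(e^{(d+\epsilon)\alpha}+O(z)\bigr).
\end{equation}
Keep $y_{2},\dots,y_{m}$ fixed and let the first variable move. By (\ref{lead}) and the vanishing at $y$, the section $\tau_{\xi}$ restricts to a global section on $C$ of
\[
\xi_{\epsilon_{1}}^{-1}\Bigl(-\epsilon_{1}\sum_{l=1}^{m}\epsilon_{l}y_{l}-\epsilon_{1}\sum_{i=1}^{n}d_{i}x_{i}\Bigr).
\]
This bundle has degree $g-1$ and runs through $P$ as $\xi$ does. For generic $\xi$ it has no non-zero section. So the restriction vanishes for generic $\xi$, and hence for all $\xi$.

Thus we stay in $Z$ when the first coordinate is changed arbitrarily. By skew-symmetry the same holds for every coordinate, so $Z=U^{m}$. Now expand in $y_{1},\dots,y_{m}$ successively at $x_{1}$. By (\ref{lead}) we obtain $\langle e^{\bd'}\rangle=0$ for all $\xi$, for a certain $\bd'$ of charge zero. This contradicts Fact \ref{fermion}(1).
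\end{proof}

\subsection{Calculation of the direct image}

\begin{prp}\label{push}
The terms of $p_{1}^{*}\VV(M)\otimes\Q$ have no higher direct images under $p_{2}$, and (\ref{adj}) is an isomorphism of complexes.
\end{prp}

\begin{proof}
We work over an affine open set $S\subset P$ with a framed universal bundle $\eta$. Both assertions concern the terms and not the differentials. On the constant factor $\bigwedge^{r}A$ the map $\beta$ is a non-zero scalar, so we may take $r=0$. We may also fix the signs $\epsilon_{1},\dots,\epsilon_{m}$ of the variables; symmetry then refers to permutations of variables of equal sign.

The two terms and the map between them depend only on the $\T$-module $M$. They are defined for any $\T$-module $W$, with $\Omega(W)$ in place of $N$. By Lemma \ref{exact}, the terms of $\mathbb{B}$ and of $p_{1}^{*}\VV(M)\otimes\Q$ are exact in $W$ and commute with directed unions. Higher direct images also commute with directed unions. By the long exact sequence and the five lemma, it suffices to treat $W=\C_{\bd}$, where $\sum\epsilon_{l}+\sum d_{i}=0$.

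In this case the term of $p_{1}^{*}\VV(M)\otimes\Q$ is the skew-symmetric part of the direct image of the line bundle
\[
\mathcal{G}=\bigl(\boxtimes_{l}\,\lambda_{\epsilon_{l}}\bigr)\otimes\bigotimes_{i}(\lambda|_{x_{i}})^{d_{i}}\otimes\Q
\]
under the affine morphism $P^{0}\times S\times U^{m}\to P^{0}\times S$. Here $\lambda$ stands for a universal bundle.

Let $\pi$ be the projection to the affine variety $S\times U^{m}$. On each fiber of $\pi$ the first two factors of $\mathcal{G}$ are algebraically trivial, so $\mathcal{G}$ restricts to a principal polarization of $P^{0}$. Such a bundle has a one-dimensional space of sections and no higher cohomology \cite[\S16]{Mum}. Hence $R^{>0}\pi_{*}\mathcal{G}=0$, which proves the first assertion. Moreover $\pi_{*}\mathcal{G}$ is a line bundle whose formation commutes with base change.

Multiplication by $\tau_{\eta\lambda^{-1}}$ is a homomorphism of line bundles
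\[
\bigl(\boxtimes_{l}\,\eta_{\epsilon_{l}}\bigr)(D)\to\pi_{*}\mathcal{G}.
\]
By Lemma \ref{nonzero} it is non-zero at every point of $S\times U^{m}$, so it is an isomorphism. As $\tau$ is skew-symmetric, it identifies symmetric sections on the left with skew-symmetric sections on the right.

A section on the left vanishes where two variables of opposite sign meet. It has at most a simple pole where two variables of equal sign meet, and a symmetric section cannot have such a pole. The symmetric sections on the left are therefore exactly the elements of $I$ with the given signs. On these, the map is $\kappa^{-m}\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The functor $p_{2*}$ has finite cohomological dimension. Hence any complex of $p_{2*}$-acyclic sheaves, bounded or not, computes $Rp_{2*}$. Propositions \ref{sub} and \ref{push} give natural isomorphisms
\[
\VV(N)\simeq\mathbb{B}\simeq p_{2*}\bigl(p_{1}^{*}\VV(M)\otimes\Q\bigr)\simeq\Phi\bigl(\VV(M)\bigr).
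\]
Applying $\Psi$ gives the second isomorphism. The formulas for the homology follow by derived base change to the points $\eta$ and $\lambda$.
\end{proof}

\section{Applications}

\subsection{Application 1: Genus zero}
If $g=0$, both Picard varieties are points, and $\eta$ is the theta characteristic $\mathcal{O}(-1)$. Theorem \ref{main} becomes the following statement.

\begin{cor}\label{genus0}
For any number of points on $\mathbb{P}^{1}$ and every $q\geq0$, there is a natural isomorphism
\[
H_{q}\Bigl(\mf{n}_{\eta},\bigotimes_{i}\Omega^{+}_{j_{i}}(M_{i})\Bigr)\simeq H_{q}\Bigl(\mf{sl}_{2}\otimes A,\bigotimes_{i}M_{i}\Bigr).
\]
\end{cor}

For example, $k=0$ and $M_{i}=\C$ give $H_{\bullet}(\mf{n}_{\eta},\C)\simeq H_{\bullet}(\mf{sl}_{2}\otimes A,\C)$.

\begin{rem}\label{twopoint}
Let $M_{1},M_{2}$ be weight-wise admissible modules in one block of $\mathcal{C}_{j}$. Insert $M_{1}$ at $0$ and the contragredient module $M_{2}'$ at $\infty$. The conformal blocks then form the space $\Hom(M_{1},M_{2})$. Here $\langle\ \rangle$ is the invariant pairing on $V^{+}$. Since $M_{2}\otimes V^{+}$ is a direct sum of Fock modules for $a-\alpha$, this pairing identifies $\Omega^{+}_{-j}(M_{2}')$ with the contragredient of $\Omega^{+}_{j}(M_{2})$. The dual of Corollary \ref{genus0} for $q=0$ is thus the bijection
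\[
\Hom(M_{1},M_{2})\to\Hom\bigl(\Omega^{+}_{j}(M_{1}),\Omega^{+}_{j}(M_{2})\bigr)
\]
of \cite[Theorem 4.4]{Sa1}. The case $n=3$, $q=0$ is the counterpart for conformal blocks of \cite[Main Theorem 2]{CGNS} for $\mf{sl}_{2}$.
\end{rem}

\subsection{Application 2: Conformal blocks in any genus}
Let $\mathcal{V}(N)=\mathcal{H}^{0}\bigl(\VV(N)\bigr)$ be the sheaf of ordinary coinvariants, with fibers $H_{0}(\mf{n}_{\eta},N)$. It alone determines the conformal blocks of $\asl$.

\begin{cor}\label{blocks}
For every $\lambda\in P^{0}$, the assignment $\varphi\mapsto(\varphi\otimes\langle\ \rangle)|_{N}$ is an isomorphism
\[
H_{0}(\mf{g}_{\lambda},M)^{*}\overset{\simeq}{\longrightarrow}\Hom_{\mathcal{O}_{P}}\bigl(\mathcal{V}(N),\Q_{\lambda}\bigr).
\]
Moreover, $H_{0}(\mf{g}_{\lambda},M)\simeq H^{g}\bigl(P,\mathcal{V}(N)\otimes\Q_{\lambda}^{-1}\bigr)$.
\end{cor}

\begin{proof}
The equivalence $\Phi$ sends the skyscraper sheaf $\C_{\lambda}$ to $\Q_{\lambda}$. So it identifies $\Hom(\VV(M),\C_{\lambda})$ with $\Hom(\VV(N),\Q_{\lambda})$ in the derived categories. Both complexes lie in degrees $\leq0$, so these are the two spaces in question. The formula for the map is the definition of $\beta$ for $m=0$. The last assertion is the case $q=0$ of Theorem \ref{main}, because $P$ has dimension $g$.
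\end{proof}

\begin{cor}\label{rank}
Suppose that $g\geq1$ and that $\mathcal{V}(N)$ is coherent and non-zero. Then $k$ is rational. If $k>-2$, then for all $\lambda$ and $\eta$,
\[
\dim H_{0}(\mf{n}_{\eta},N)=\Bigl(\frac{k+2}{2}\Bigr)^{g}\dim H_{0}(\mf{g}_{\lambda},M).
\]
If $k<-2$, then $H_{0}(\mf{g}_{\lambda},M)=0$ for all $\lambda$.
\end{cor}

\begin{proof}
We use the standard twisted $\mathcal{D}$-module structure on coinvariants \cite[Chapters 17, 18]{FBZ}. The Lie algebra $\K$ acts on framed bundles by infinitesimal regluing, transitively and with stabilizer $A$. A current of level $\ell$ therefore makes the sheaf of coinvariants a module over a sheaf $\mathcal{D}_{\ell}$ of twisted differential operators on $P$, whose class is linear in $\ell$. The constants $\kappa^{2}j_{i}$ in the zero modes contribute only multiples of algebraically trivial line bundles. These admit flat connections and do not change the class.

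For the current $\alpha$, the coinvariants form the line bundle $\Theta$. So $\mathcal{D}_{\ell}$ is the sheaf of differential operators twisted by the $\ell$-th power of $\Theta$. The current $J$ has level $c/3=1-\kappa^{2}$, and hence $\mathcal{E}=\mathcal{V}(N)\otimes\Q_{\lambda}^{-1}$ is a $\mathcal{D}_{-\kappa^{2}}$-module. Being coherent, it is locally free, say of rank $r>0$. Then $c_{1}(\mathcal{E})=-r\kappa^{2}c_{1}(\Theta)$, and $\kappa^{2}$ is rational.

Choose an origin of $P$ and an integer $m>0$ with $m^{2}\kappa^{2}\in\Z$. Let $[m]$ be multiplication by $m$. The bundle $[m]^{*}\mathcal{E}\otimes\Theta^{m^{2}\kappa^{2}}$ has a flat connection. Since $\pi_{1}(P)$ is abelian, it is an iterated extension of algebraically trivial line bundles. By \cite[\S16]{Mum}, the cohomology of $[m]^{*}\mathcal{E}$ has dimension $r|m^{2}\kappa^{2}|^{g}$. It lies in degree $g$ if $\kappa^{2}>0$, and in degree $0$ if $\kappa^{2}<0$.

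The cohomology of $\mathcal{E}$ is a direct summand of that of $[m]^{*}\mathcal{E}$, and $\chi([m]^{*}\mathcal{E})=m^{2g}\chi(\mathcal{E})$. So $\dim H^{g}(P,\mathcal{E})$ is $r\kappa^{2g}$ in the first case and $0$ in the second. Now apply Corollary \ref{blocks}.
\end{proof}

\appendix

\section{Free fermions on a curve}\label{app}

In this section we recall why Fact \ref{fermion} holds in our conventions.

(1) By Serre duality, the subspaces $W_{\pm}=\Gamma(U,K\xi_{\pm})$ of $\K$ are each other's annihilators under the residue pairing. Put $\mf{o}=\bigoplus\C[\![z_{i}]\!]$ and $x=\sum x_{i}$, fix $l\geq g$, and let $Q=z^{-l}\mf{o}/z^{l}\mf{o}$. The vectors of $V$ killed by $\psi^{\pm}[z^{l}\mf{o}]$ form the space $(\bigwedge Q)e^{(-l,\dots,-l)}$, on which $\psi^{+}$ acts by multiplication and $\psi^{-}$ by contraction. The space $V$ is freely generated from it by the operators $\psi^{\pm}[f]$ with $f$ in complements of $z^{-l}\mf{o}$. Since $H^{1}(C,K\xi_{\pm}(lx))=0$, these complements can be chosen inside $W_{\pm}$.

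Let $H=H^{0}(C,\xi(lx))\subset Q$. Then $\Theta_{\xi}$ is the quotient of $\bigwedge Q$ by multiplication by $H$ and contraction with $H^{\perp}$. This quotient is the top exterior power of $Q/H=H^{1}(C,\xi(-lx))$. As $\dim Q/H=ln$, it has charge zero. The computation works in families because $H$ is a subbundle of $Q$.

The vacuum is $\T$-invariant and gives a global section of $\Theta$. This section is the determinant of the map $\mf{o}/z^{l}\mf{o}\to H^{1}(C,\xi(-lx))$, whose kernel and cokernel are the cohomology of $\xi$. It is thus the usual equation of the theta divisor. In the same way, for large $l$, the class $\langle e^{\bd}\rangle$ is the determinant of a map whose kernel is $H^{0}\bigl(C,\xi(\sum d_{i}x_{i})\bigr)$.

(2) Off the theta divisor, $(\xi_{+}^{-1}\boxtimes\xi_{-}^{-1})(\Delta)$ has a unique section on $C\times C$ with residue $1$, the Szeg\H{o} kernel. By Wick's theorem, the correlation functions of the vacuum are its class in $\Theta_{\xi}$ times determinants of Szeg\H{o} kernels. Those of a general $v$ are obtained by taking Laurent coefficients in additional variables. This gives the stated symmetry and poles. There is no pole along the theta divisor, because every iterated Laurent coefficient at $x_{1}$ has the form $\langle v'\rangle$, which is a regular local section of $\Theta$.

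\end{document}
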